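\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Pr}{\mathop{\bf Pr\/}}
\newcommand{\E}{\mathop{\bf E\/}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pmone}{\{\pm1\}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fooling Width-3 Branching Programs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meka, Reingold and Tal proved that ordered read-once branching programs of width $3$ and length $n$ can be $\eps$-fooled with seed-length $\tilde{O}(\log(n/\eps))+O(\log(1/\eps)\log n)$. We give a short proof of their theorem.

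Our generator applies a Forbes--Kelley restriction and fills the remaining coordinates using Nisan's generator with short blocks. The new ingredient is a first-moment bound: after the restriction, a width-$3$ program has expected \emph{weight} $O(\log^2 n)$, in the sense of Braverman, Rao, Raz and Yehudayoff. This bound replaces the round-by-round simplification of the program, together with the approximators and error terms that it requires.
\end{abstract}

\section{Introduction}

How much randomness does a computation with very little memory need? The question is usually studied by constructing pseudorandom generators for the following model.

\begin{definition}
A {\sf read-once branching program (ROBP)} $B$ of {\sf width} $w$ and {\sf length} $n$ consists of two maps $\tau_{i,1},\tau_{i,-1}:[w]\to[w]$ for each {\sf layer} $i\in[n]$, a start state, and a set of accepting states. On input $x\in\pmone^n$, it applies $\tau_{1,x_1},\ldots,\tau_{n,x_n}$, in this order, to the start state. We set $B(x)=1$ if the final state is accepting, and $B(x)=0$ otherwise.\footnote{Programs with fewer than $w$ states at some steps can be padded with unreachable states. Using outputs in $\pmone$ changes all errors by a factor of $2$.}
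\end{definition}

\begin{definition}
A map $G:\pmone^s\to\pmone^n$ is a {\sf pseudorandom generator (PRG)} that {\sf $\eps$-fools} $B$ if $|\E_y[B(G(y))]-\E_x[B(x)]|\le\eps$ for uniform $x$ and $y$. Its {\sf seed-length} is $s$. It is {\sf log-space explicit} if it can be computed from a read-only seed in space $O(\log n)$.
\end{definition}

Nisan's generator~\cite{Nis92} has seed-length $O(\log^2 n)$ for constant width and constant error. Nearly logarithmic seeds are known for width $2$~\cite{BDVY13}, and for constant-width programs that are regular~\cite{BRRY14} or monotone~\cite{DMRTV21}. For width $3$, hitting sets~\cite{SZ11,GMRTV12} came first, and the first PRG to improve on Nisan's is due to Meka, Reingold and Tal~\cite{MRT19}. For width $4$ no such improvement is known (see~\cite{CDG26}). We reprove the main theorem of~\cite{MRT19}, in the following form.

\begin{thm}[Main Theorem]\label{thm:main}
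For all $n\ge4$ and $\eps\in(0,1)$, width-$3$ ROBPs of length $n$ are $\eps$-fooled by a log-space explicit PRG with seed-length
\[
O\big(\log(n/\eps)\cdot(\log\log n)^2\big)+O\big(\log(1/\eps)\cdot\log n\big).
\]
\end{thm}

The first term is $\tilde O(\log(n/\eps))$, so this is the full statement of \cite[Thm.~1]{MRT19}. We do not treat the further results of that paper on unordered programs and other classes.

Besides standard facts on small-biased distributions and finite fields, we use one result without proof: the Fourier bound of Chattopadhyay, Hatami, Reingold and Tal~\cite{CHRT18}, which is also a black box in~\cite{MRT19}.

\subsection{Iterated restrictions and earlier proofs}

The proof in~\cite{MRT19} follows the method of iterated restrictions~\cite{AW85,GMRTV12}; see~\cite{HH24} for a survey. It has two halves. The first assigns a constant fraction of the coordinates while nearly preserving the acceptance probability. Forbes and Kelley~\cite{FK18} later found a much shorter way to do this, for every constant width.

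The second half \cite[Sec.~7]{MRT19} shows that $O(\log\log n)$ such rounds simplify the program. In each round the number of colliding layers per subprogram is halved, and the program is replaced by an approximator with fewer subprograms. Every replacement creates an error term. These terms are encoded by auxiliary programs and are carried through all later rounds by a second-moment argument. A further reduction then makes the generator of~\cite{INW94}, as analyzed in~\cite{BRRY14}, applicable. The related work of Doron, Meka, Reingold, Tal and Vadhan~\cite{DMRTV21} also simplifies programs in stages.

The simplest earlier proof we know of combines~\cite{FK18} with this second half. Our contribution is to replace the second half by one expectation bound, proved in Section~\ref{sec:weight}. We examine the restricted program once, after all the rounds, and we never modify or approximate it.

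Several ideas are borrowed. From~\cite{MRT19} we take the plan of restricting first and recycling randomness afterwards, the focus on colliding layers, and the observation that a program with many chances to collide forgets its beginning. Section~\ref{sec:restriction} is the argument of~\cite{FK18}. The notion of weight, its telescoping bound for permutation layers, and the analysis in Section~\ref{sec:nisan} come from~\cite{BRRY14}. We include these known proofs so that the whole argument can be checked in one place.

\section{Proof Overview}

The \emph{weight} of a layer is the most by which reading its bit can move the acceptance probability, starting from a reachable state. The weight of a program is the sum over its layers. Theorem~\ref{thm:main} follows from three steps.
\begin{enumerate}
\item All but an $O(1/\log n)$ fraction of the coordinates can be assigned with $\tilde O(\log(n/\eps))$ random bits, while nearly preserving the acceptance probability.
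\item The restricted program has expected weight $O(\log^2 n)$.
\item Nisan's generator with $m$-bit blocks has error $O(2^{-m/2}\log n)$ times the weight.
\end{enumerate}
Step~3 is linear in the weight, which is why an expectation bound suffices in Step~2.

\subsection{Why the weight becomes small}

The Tribes function is a useful example. It is an OR of about $n/\log n$ disjoint ANDs, each of about $\log n$ variables, and its natural width-$3$ program has weight $\Omega(n/\log n)$. Suppose that each variable stays alive with probability $p\approx1/\log n$ and is otherwise fixed at random. A term with $k$ variables escapes being falsified with probability $(1+p)^k2^{-k}=O(2^{-k})$. Up to a constant, this is the probability that a uniform input satisfies it. So only $O(1)$ terms are left in expectation.

In a general program, the role of a satisfied term is played by a \emph{reset}: an interval of layers that sends all three states to the same state. Consider a window containing $O(\log n)$ colliding layers. As with Tribes, the probability that the restriction leaves a reset of the window \emph{possible} is at most a constant times the probability that a uniform input \emph{performs} one.

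Now take the longest suffix of the program that avoids a reset with probability more than $1/n$. Earlier layers are almost surely forgotten, so they have little expected weight. Inside the suffix, the reset probabilities of disjoint windows sum to at most $\ln n$, so few windows can still be reset after the restriction. Finally, between two forced collisions with no possible reset, the reachable states have only two distinct acceptance probabilities at each step. The weights of such layers telescope, as do those of permutation layers.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results we quote. Sections~\ref{sec:restriction} and~\ref{sec:weight} carry out Steps~1 and~2. Section~\ref{sec:prg} carries out Step~3 and proves Theorem~\ref{thm:main}. A reader who knows \cite{FK18} and \cite{BRRY14} may go directly from the statement of Theorem~\ref{thm:restriction} to Section~\ref{sec:weight}.

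\section{Preliminaries}\label{sec:prelim}

By appending identity layers, we assume that $n=2^d$ for an integer $d\ge2$. Logarithms are in base $2$. We write $U$ for a uniform string in $\pmone^n$, independent of everything else, and $\E[f]$ for $\E[f(U)]$.

\subsection{Restrictions}

A {\sf restriction} is a string $\rho\in\{1,-1,*\}^n$. We write $\rho\circ x$ for the string obtained by replacing each $\rho_i=*$ with $x_i$. For $x\in\pmone^n$, this is a {\sf completion} of $\rho$. We call $\rho$ {\sf consistent} with $y\in\pmone^S$ if $\rho_i\in\{y_i,*\}$ for all $i\in S$. The program $B|_\rho$ is obtained from $B$ by replacing both maps of layer $i$ with $\tau_{i,\rho_i}$ whenever $\rho_i\ne*$. It has the same width and length as $B$, and $B|_\rho(x)=B(\rho\circ x)$.

\subsection{Fourier analysis and small-biased distributions}

We write $f=\sum_S\hat f(S)\chi_S$, where $\chi_S(x)=\prod_{i\in S}x_i$. The {\sf spectral norm} $\sum_S|\hat f(S)|$ is submultiplicative. A random string $X$ is {\sf $\delta$-biased} if $|\E[\chi_S(X)]|\le\delta$ for all $S\neq\emptyset$. In that case $|\E[f(X)]-\E[f]|$ is at most $\delta$ times the spectral norm of $f$. In particular, any $2k$ coordinates of $X$ are within statistical distance $2^k\delta$ of uniform.

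\begin{fact}[\cite{AGHP92}]\label{fact:bias}
For uniform $\alpha,\beta\in\F_{2^m}$, the string $\big((-1)^{\langle\alpha^i,\beta\rangle}\big)_{i=1}^N$ is $N2^{-m}$-biased. Here field elements are viewed as vectors in $\F_2^m$.
\end{fact}

\begin{fact}[\cite{HAB02,HV06}]\label{fact:field}
Let $m=2\cdot3^l$ and $\F_{2^m}=\F_2[x]/(x^m+x^{m/2}+1)$. The product of $t$ given elements of this field can be computed in space $O(\log(mt))$.
\end{fact}

\begin{theorem}[{\cite[Thm.~2]{CHRT18}}]\label{thm:CHRT}
There is a constant $c\ge1$ such that every ROBP $f$ of width at most $5$ and length at most $n$ satisfies $\sum_{|S|=k}|\hat f(S)|\le(c\log n)^{5k}$ for all $k\ge1$.
\end{theorem}

\subsection{Branching programs}

Let $B$ have width $3$. A layer is a {\sf permutation layer} if both of its maps are bijections, and is {\sf colliding} otherwise. A restriction $\rho$ {\sf forces a collision} at layer $i$ if $\rho_i\ne*$ and $\tau_{i,\rho_i}$ is not a bijection.

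An input $x$ {\sf resets} the interval of layers $[a,b]$ if $\tau_{b,x_b}\circ\cdots\circ\tau_{a,x_a}$ is constant on all of $[3]$. It then resets every interval containing $[a,b]$. The empty interval is never reset.

For $0\le i\le n$, let $R_i$ be the set of states reachable from the start state after $i$ layers. For $v\in[3]$, let $q_i(v)$ be the probability of accepting from $v$ when layers $i+1,\ldots,n$ read uniform bits.

\begin{definition}[Weight, after \cite{BRRY14}]
For a layer $i$ and a state $v$, let
\[
\omega_i(v)=\tfrac12\big|q_i(\tau_{i,1}(v))-q_i(\tau_{i,-1}(v))\big|.
\]
The {\sf weight} of layer $i$ is $W_i(B)=\max_{v\in R_{i-1}}\omega_i(v)\le1$, and the weight of $B$ is $W(B)=\sum_iW_i(B)$.
\end{definition}

Since $q_{i-1}(v)$ is the average of the values of $q_i$ at the two successors of $v$,
\begin{equation}\label{eq:step}
\text{these two values are }q_{i-1}(v)+\omega_i(v)\text{ and }q_{i-1}(v)-\omega_i(v).
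\end{equation}

\section{Pseudorandomly assigning most of the coordinates}\label{sec:restriction}

This section constructs the restriction. The rest of the paper uses it only through two properties.

\begin{theorem}[Following \cite{FK18}]\label{thm:restriction}
Let $0<\gamma\le1/n$. Using $O(\log(1/\gamma)(\log\log n)^2)$ random bits, one can sample a restriction $\rho$ such that:
\begin{enumerate}
\item[\rm(R1)] For every ROBP $f$ of width at most $5$, we have $|\E[f(\rho\circ U)]-\E[f]|\le\gamma$.
\item[\rm(R2)] For every $S\subseteq[n]$ with $|S|\le2d+1$ and every $y\in\pmone^S$, the probability that $\rho$ is consistent with $y$ is at most $4\cdot2^{-|S|}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set
\[
r=\lceil\log(2d+1)\rceil,\qquad k=\lceil10\log(1/\gamma)\rceil,\qquad \Lambda=k(c\log n)^{5k},\qquad \delta=2^{-k}\Lambda^{-2}.
\]
In one \emph{round}, draw a $\delta$-biased string $(D,T)\in\pmone^{2n}$ using Fact~\ref{fact:bias}, and let $\sigma_i=D_i$ if $T_i=1$ and $\sigma_i=*$ otherwise. Let $\rho=\sigma^1\circ\cdots\circ\sigma^r$ be the composition of $r$ independent rounds. This takes $O(r\log(n/\delta))=O(\log(1/\gamma)(\log\log n)^2)$ random bits.

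\medskip\noindent\emph{Property (R1).}
Consider a single round $\sigma$, and let
\[
\psi_S=\E_U[\chi_S(\sigma\circ U)]=\prod_{i\in S}D_i\cdot\frac{1+T_i}{2}.
\]
As a function of $(D,T)$, this has spectral norm $1$. For uniform $(D,T)$, the expectation of $\psi_S\psi_{S'}$ is $2^{-|S|}$ if $S=S'$ and is $0$ otherwise. For $\delta$-biased $(D,T)$, it differs from this value by at most $\delta$. Taking $S'=\emptyset$ gives $|\E[\psi_S]|\le\delta$ for $S\ne\emptyset$.

Let $g_{i,v}(x_1,\ldots,x_i)$ indicate that $f$ is in state $v$ after $i$ layers, and let $f_{i,v}(x_{i+1},\ldots,x_n)$ indicate that it accepts from there. Then $f=\sum_vg_{i,v}f_{i,v}$ for each $i$. Grouping the monomials of degree at least $k$ by the position $i$ of their $k$-th variable gives
\[
f=\E[f]+\sum_{0<|S|<k}\hat f(S)\chi_S+\sum_{i,v}H_{i,v}\,f_{i,v},
\qquad
H_{i,v}=\sum_{S\subseteq[i],\ |S|=k,\ i\in S}\widehat{g_{i,v}}(S)\chi_S .
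\]
Evaluate both sides at $\sigma\circ U$. By Theorem~\ref{thm:CHRT}, the low-degree sum has expectation at most $\delta\Lambda$ in absolute value. Given $\sigma$, the factors $H_{i,v}$ and $f_{i,v}$ are independent, and the second lies in $[0,1]$. So by Cauchy--Schwarz, Parseval and Theorem~\ref{thm:CHRT},
\[
\big|\E[(H_{i,v}f_{i,v})(\sigma\circ U)]\big|^2
\le\E_\sigma\Big[\Big(\sum_{S\subseteq[i],\ |S|=k,\ i\in S}\widehat{g_{i,v}}(S)\psi_S\Big)^2\Big]
\le2^{-k}+\delta\Lambda^2=2\cdot2^{-k}.
\]
One round thus has error at most $\delta\Lambda+5n\sqrt2\cdot2^{-k/2}\le9n2^{-k/2}$. Restricting a program does not increase its width, so $r\le n$ rounds have error at most $9n^22^{-k/2}\le\gamma$.

\medskip\noindent\emph{Property (R2).}
If all rounds used uniform strings, the coordinates of $\rho$ would be independent, each equal to $*$ with probability $2^{-r}$ and a uniform sign otherwise. The probability of consistency would then be $(1+2^{-r})^{|S|}2^{-|S|}\le e\cdot2^{-|S|}$. The event depends on $2|S|$ bits of each round, so using $\delta$-biased strings adds at most $r2^{|S|}\delta$. This is at most $2^{-|S|}$, because $\delta\le n^{-10}$ and $r4^{|S|}\le4n^5$.
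\end{proof}

\section{Restricted width-3 ROBPs have small weight}\label{sec:weight}

In this section we prove the following theorem, which is the core of the paper.

\begin{theorem}\label{thm:weight}
Let $B$ be a width-$3$ ROBP, and let $\rho$ be a random restriction satisfying {\rm(R1)} with $\gamma\le1/n$ and {\rm(R2)}. Then $\E_\rho[W(B|_\rho)]=O(\log^2n)$.
\end{theorem}

We first describe layers whose total weight is at most $1$. We then use resets to count the remaining layers.

\subsection{Layers whose weights telescope}

\begin{definition}
Layer $i$ of a width-$3$ ROBP is {\sf tame} if it is a permutation layer, or if $q_{i-1}$ takes at most two values on $R_{i-1}$.
\end{definition}

\begin{claim}\label{claim:tame}
The tame layers of a width-$3$ ROBP have total weight at most $1$.
\end{claim}

\begin{proof}
Let $\Delta_i=\max_{R_i}q_i-\min_{R_i}q_i\in[0,1]$. Let $u$ be any maximizer and $u'$ any minimizer of $q_{i-1}$ on $R_{i-1}$. Their successors lie in $R_i$, so \eqref{eq:step} gives
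\begin{equation}\label{eq:extreme}
\omega_i(u)+\omega_i(u')\le\Delta_i-\Delta_{i-1}.
\end{equation}
In particular $\Delta_i$ is non-decreasing, and it suffices to show that a tame layer $i$ has weight at most $\Delta_i-\Delta_{i-1}$.

If $q_{i-1}$ takes at most two values on $R_{i-1}$, then every reachable state is a maximizer or a minimizer, and \eqref{eq:extreme} applies. Otherwise $i$ is a permutation layer, and the three states $u,u',u''$ have distinct values. The differences $q_i(\tau_{i,1}(v))-q_i(\tau_{i,-1}(v))$ then sum to zero over $v\in[3]$. Hence $\omega_i(u'')\le\omega_i(u)+\omega_i(u')$, and \eqref{eq:extreme} applies again.
\end{proof}

The next claim plays the role of the observation in \cite[Sec.~7]{MRT19} that a subprogram whose two start states never merge needs no colliding layers. It rests on the fact that any two pairs in a $3$-element set intersect.

\begin{claim}\label{claim:pair}
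Suppose that $\rho$ forces collisions at layers $a<b$, and that no completion of $\rho$ resets $[a,b]$. Then every layer $i$ with $a<i\le b$ is tame in $B|_\rho$.
\end{claim}

\begin{proof}
We work in $B|_\rho$. Let $P(x)$ be the image of $[3]$ under layers $a,\ldots,i-1$ on input $x$, and let $Q$ be the image of $\tau_{b,\rho_b}$. The forced collisions give $|P(x)|\le2$ and $|Q|\le2$. As $[a,b]$ is never reset, both sets are pairs, and every assignment to layers $i,\ldots,b$ maps $P(x)$ bijectively onto $Q$. Averaging over these assignments,
\[
\sum_{v\in P(x)}q_{i-1}(v)=\sum_{v\in Q}q_b(v)\qquad\text{for every }x.
\]
Each state of $R_{i-1}$ lies in some $P(x)$. So if $|R_{i-1}|=3$, then two different pairs $\{u,v\}$ and $\{u,v'\}$ occur. Their sums are equal, which gives $q_{i-1}(v)=q_{i-1}(v')$.
\end{proof}

\subsection{Possible resets versus actual resets}

A window with few colliding layers may still contain many permutation layers. The following known fact (a special case of a claim in \cite[Sec.~7]{MRT19}) shows that they cost only a constant factor.

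\begin{claim}\label{claim:quarter}
Run a sequence of width-$3$ permutation layers on uniform bits from a fixed state. Every state that can be reached at the end is reached with probability at least $1/4$.
\end{claim}

\begin{proof}
We show by induction that if the current distribution has support of size $s$, then its nonzero probabilities are at least $2^{1-s}$. Each layer averages two permuted copies of the distribution. If the copies have the same support, then $s$ and the lower bound are preserved. Otherwise $s$ grows, and the smallest nonzero probability drops by at most a factor of $2$.
\end{proof}

For an interval $I$ of layers of $B$, let $\mu(I)=\Pr[U\text{ resets }I]$.

\begin{claim}\label{claim:reset}
If $I$ contains at most $2d+1$ colliding layers of $B$, then
\[
\Pr_\rho[\text{some completion of $\rho$ resets }I]\le16\,\mu(I).
\]
\end{claim}

\begin{proof}
Let $S$ be the set of colliding layers in $I$. Let $Y$ be the set of $y\in\pmone^S$ that extend to an input resetting $I$. If some completion of $\rho$ resets $I$, then $\rho$ is consistent with some $y\in Y$. By (R2), this has probability at most $4|Y|2^{-|S|}$. So it suffices to show that, for each $y\in Y$, a uniformly random extension of $y$ resets $I$ with probability at least $1/4$.

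Fix an extension $x$ of $y$ that resets $I$, and a minimal interval $[a,b]\subseteq I$ that $x$ resets. The maps $\tau_{a,x_a}$ and $\tau_{b,x_b}$ are not bijections, since a bijection at either end could be dropped. Thus $a,b\in S$. If $a=b$, then every extension of $y$ resets $I$, so assume $a<b$.

By minimality, for each $a\le i<b$ the image of $[3]$ under layers $a,\ldots,i$ on input $x$ is a pair. If $\tau_{i,x_i}$ were not a bijection for some $a<i<b$, then this pair would be the entire image of $\tau_{i,x_i}$, and $x$ would reset the shorter interval $[i,b]$. Therefore, once $y$ is fixed, all layers strictly between $a$ and $b$ are permutation layers.

Let $u$ be the state outside the image of $\tau_{a,x_a}$. By Claim~\ref{claim:quarter}, with probability at least $1/4$ a random extension of $y$ takes $u$ across these layers to the same state as $x$ does. It then takes the other two states to the same pair as $x$ does, and $\tau_{b,x_b}$ merges this pair.
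\end{proof}

\subsection{Proof of Theorem~\ref{thm:weight}}

\begin{proof}
For $0\le i\le n$, let $\nu_i=1-\mu([i+1,n])$. Let $t$ be the least index with $\nu_t>1/n$. It exists because $\nu_n=1$, and it does not depend on $\rho$.

\medskip\noindent\emph{Layers up to $t$.}
Let $1\le i<t$. On an input that resets $[i+1,n]$, the outcome does not depend on the state after layer $i$. Hence
\[
W_i(B|_\rho)\le\Pr_U\big[\rho\circ U\text{ does not reset }[i+1,n]\big].
\]
Failure to reset $[i+1,n]$ is recognized by a width-$5$ ROBP that tracks the image of $[3]$. Its states are the full set, the three pairs, and one state for ``already a singleton''. By (R1), we get $\E_\rho[W_i(B|_\rho)]\le\nu_i+\gamma\le2/n$. Allowing $1$ for layer $t$, the layers up to $t$ have total expected weight at most $3$.

\medskip\noindent\emph{Layers after $t$.}
By Claim~\ref{claim:tame}, their total weight is at most $1$ plus the number of them that are not tame in $B|_\rho$. Permutation layers of $B$ are always tame. So let $c_1<\cdots<c_\ell$ be the colliding layers of $B$ in $[t+1,n]$. For $d<j\le\ell-d$, define the window $I_j=[c_{j-d},c_{j+d}]$. By Claim~\ref{claim:pair}, layer $c_j$ is tame in $B|_\rho$ unless one of the following happens:
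\begin{enumerate}
\item $\rho$ forces no collision at any of $c_{j-d},\ldots,c_{j-1}$;
\item $\rho$ forces no collision at any of $c_{j+1},\ldots,c_{j+d}$;
\item some completion of $\rho$ resets $I_j$.
\end{enumerate}
For each colliding layer $i$, choose $y_i$ so that $\tau_{i,-y_i}$ is not a bijection. Each of the first two events implies that $\rho$ is consistent with $y$ on $d$ specified coordinates. By (R2), each has probability at most $4\cdot2^{-d}=4/n$. By Claim~\ref{claim:reset}, the third has probability at most $16\mu(I_j)$.

Windows whose indices lie in one residue class $J$ modulo $2d+1$ are disjoint, so $U$ resets them independently. Resetting any of them resets $[t+1,n]$. Therefore
\[
\frac1n<\nu_t\le\prod_{j\in J}\big(1-\mu(I_j)\big)\le\exp\Big(-\sum_{j\in J}\mu(I_j)\Big).
\]
Summing over the classes gives $\sum_j\mu(I_j)\le(2d+1)\ln n$. At most $2d$ of the layers $c_j$ have no window. Altogether,
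\[
\E_\rho[W(B|_\rho)]\le3+1+2d+n\cdot\frac8n+16(2d+1)\ln n=O(\log^2n).\qedhere
\]
\end{proof}

\section{Pseudorandom generators for width-3 ROBPs}\label{sec:prg}

It remains to assign the coordinates that the restriction leaves alive. We show that Nisan's generator does this with error proportional to the weight, and then combine the three steps.

\subsection{PRGs for ROBPs of small weight}\label{sec:nisan}

The seed of Nisan's generator~\cite{Nis92} consists of a uniform $z\in\F_{2^m}$ and independent uniform affine maps $h_1,\ldots,h_d:\F_{2^m}\to\F_{2^m}$, for a total of $(2d+1)m$ bits. Each $h_j$ has uniform and pairwise independent values. Let $N_0(z)\in\pmone$ encode the first bit of $z$, and let
\[
N_j(z)=\big(N_{j-1}(z),\,N_{j-1}(h_j(z))\big)\in\pmone^{2^j}.
\]
The output is $N_d(z)$. The following analysis is that of~\cite{BRRY14}, with hashing in place of extractors.

\begin{theorem}[Following \cite{BRRY14}]\label{thm:nisan}
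Every width-$3$ ROBP $B$ satisfies
\[
\Big|\E_{h_1,\ldots,h_d,z}[B(N_d(z))]-\E[B]\Big|\le3d\,2^{-m/2}\,W(B).
\]
\end{theorem}

\begin{proof}
Let $I=[a+1,b]$ be an interval of $2^j$ layers, and let $W_I=\sum_{i\in I}W_i(B)$. For $v\in R_a$, let $v'$ be the state reached from $v$ when $I$ reads $N_j(z)$. Define
\[
\phi_{I,v}(z)=q_b(v')-q_a(v),\qquad e(I)=\max_{v\in R_a}\big|\E_z[\phi_{I,v}(z)]\big|.
\]
Summing \eqref{eq:step} along the path gives $|\phi_{I,v}(z)|\le W_I$. The quantity $e(I)$ depends on $h_1,\ldots,h_j$. We prove by induction on $j$ that $\E[e(I)]\le3j\,2^{-m/2}W_I$. The case $I=[n]$ implies the theorem.

For $j=0$ we have $e(I)=0$. For $j\ge1$, let $I'$ and $I''$ be the two halves of $I$, and fix $h_1,\ldots,h_{j-1}$. For $v\in R_a$, let $u(z)$ be the state reached from $v$ when $I'$ reads $N_{j-1}(z)$. This state is reachable, and
\[
\phi_{I,v}(z)=\phi_{I',v}(z)+X_{v,z},\qquad\text{where }X_{v,z}=\phi_{I'',u(z)}(h_j(z)).
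\]
Over the choice of $h_j$, the $2^m$ variables $(X_{v,z})_z$ are pairwise independent. In absolute value, each is at most $W_I$ and has mean at most $e(I'')$. So their average deviates from its mean by at most $2^{-m/2}W_I$ in expectation. Adding these deviations over the at most three choices of $v$,
\[
\E_{h_j}[e(I)]\le e(I')+e(I'')+3\cdot2^{-m/2}W_I .
\]
Since $W_{I'}+W_{I''}=W_I$, averaging over $h_1,\ldots,h_{j-1}$ completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume that $\eps\ge2^{-n}$, since otherwise the identity map is a generator with the required seed-length.

Sample $\rho$ as in Theorem~\ref{thm:restriction} with $\gamma=\eps/2n$. Independently, sample the output $Z$ of Nisan's generator with block length $m$. The generator outputs $\rho\circ Z$.

Let $B$ be a width-$3$ ROBP. Apply Theorem~\ref{thm:nisan} to $B|_\rho$ for each fixed $\rho$, and then use (R1) and Theorem~\ref{thm:weight}:
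\begin{align*}
\big|\E[B(\rho\circ Z)]-\E[B]\big|
&\le\big|\E[B(\rho\circ U)]-\E[B]\big|+3d\,2^{-m/2}\,\E_\rho[W(B|_\rho)]\\
&\le\eps/2+O(2^{-m/2}\log^3n).
\end{align*}
This is at most $\eps$ for a suitable $m=O(\log\log n+\log(1/\eps))$. The restriction takes $O(\log(n/\eps)(\log\log n)^2)$ random bits, and $Z$ takes $(2d+1)m=O(\log n\cdot(\log\log n+\log(1/\eps)))$. Their sum is within the stated bound.

For explicitness, round each field degree up to the form $2\cdot3^l$, which at most triples it. All degrees are polynomial in $n$. A bit of a small-biased string is an inner product with a power $\alpha^i$, where $i\le2n$. A bit of $Z$ is obtained by applying at most $d$ affine maps to $z$, so it is a coordinate of a sum of at most $d+1$ products of seed elements. By Fact~\ref{fact:field}, both can be computed in space $O(\log n)$. Each coordinate of $\rho\circ Z$ is then found by scanning the rounds for the first one that fixes it, and using $Z$ if there is none.
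\end{proof}

\end{document}
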